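# An Operator Norm Information Criterion for Large Covariance Matrix Estimation and the Exact Price of Tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a large covariance matrix is estimated from $n$ Gaussian observations by banding or tapering, with the bandwidth chosen from the data. Under the Frobenius norm, Stein's unbiased risk estimate (SURE) plays the role of AIC and can match the risk of the best bandwidth. Is there a criterion that does the same under the operator norm? We prove that there is none, and we find exactly what is lost. Over the usual classes of bandable matrices, the smallest worst-case ratio between the risk of a data-driven banding estimator and the oracle risk converges to 3. If arbitrary estimators are allowed, the smallest ratio converges to 2, for banding and for every taper. We construct an information criterion that attains the constant 3 and a positive semidefinite estimator that attains the constant 2. Neither uses any knowledge of the decay of the covariances. The second estimator also matches the Frobenius oracle with constant 1. In contrast, when $p/n\to\infty$, no choice of bandwidth is both efficient in Frobenius norm and consistent in operator norm.

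## I. Introduction

Suppose that $X_1,\dots,X_n$ are independent $N_p(0,\Sigma)$ vectors and that $p$ is large. When the variables are ordered, $\Sigma=(\sigma_{ij})$ is commonly estimated by banding the sample covariance matrix (Bickel and Levina, 2008a) or by tapering it (Cai, Zhang and Zhou, 2010). Fix $M_0>1$ and $M,\alpha>0$, and define

$$\mathcal U=\Big\{\Sigma:\ \lambda_{\max}(\Sigma)\le M_0,\ \min_i\sigma_{ii}\ge 1/M_0\Big\},$$

$$\mathcal F_\alpha=\Big\{\Sigma\in\mathcal U:\ \max_j\sum_{i:|i-j|>k}|\sigma_{ij}|\le Mk^{-\alpha}\ \text{ for all }k\ge1\Big\}.$$

Cai, Zhang and Zhou (2010) found the minimax rate for bandable matrices under the operator norm $\|\cdot\|$ and attained it by tapering. Xiao and Bunea (2014) showed that banding attains it too. In both cases the bandwidth depends on the unknown $\alpha$.

The choice of bandwidth is well understood under the Frobenius norm. Yi and Zou (2013) proposed to minimize SURE. Li and Zou (2016) interpreted SURE as the AIC of covariance estimation. They proved, under regularity conditions, that the risk of SURE tuned banding is asymptotically equal to that of the oracle, which knows the best bandwidth for the true $\Sigma$. Bickel and Levina (2008b), Qiu and Chen (2015) and Boileau et al. (2021) analyzed other rules based on the Frobenius norm.

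Much less is known under the operator norm, although this is the norm that controls eigenvalues, eigenvectors and inverses. Xiao and Bunea (2014) modified SURE for this loss and supported the modification by a heuristic argument. Fang, Wang and Feng (2013) compared resampling rules by simulation. Cai and Yuan (2012) attained the minimax rate adaptively by block thresholding, and Lepski's method has been used in related bandable models (Liu and Ren, 2020; Tang et al., 2026). Adaptive minimax rates do not say how close one can come to the oracle at each $\Sigma$. This leaves a basic question: does the operator norm have an AIC, and if not, what is the best substitute?

We answer the question with exact constants. Let $\hat\Sigma^{(\tau)}$ be the banding or tapering estimator with bandwidth $\tau$, and let $R^*(\Sigma)=\min_\tau\mathbb E\|\hat\Sigma^{(\tau)}-\Sigma\|$. Assume that $n\le p$ and $\log p=o(n^{1/(2\alpha+1)})$. For banding we prove that

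$$\inf_{\check\tau}\ \sup_{\Sigma\in\mathcal F_\alpha}\frac{\mathbb E\|\hat\Sigma^{(\check\tau)}-\Sigma\|}{R^*(\Sigma)}\longrightarrow 3, \tag{1}$$

where the infimum is over all data-driven bandwidths. For banding and for every taper we prove that

$$\inf_{\check\Sigma}\ \sup_{\Sigma\in\mathcal F_\alpha}\frac{\mathbb E\|\check\Sigma-\Sigma\|}{R^*(\Sigma)}\longrightarrow 2, \tag{2}$$

where the infimum is over all estimators. The limits are attained by explicit procedures that do not depend on $\alpha$, $M$ or $M_0$. The estimator that attains (2) is at the same time efficient in Frobenius norm, and both of its guarantees hold on all of $\mathcal U$.

The constants 3 and 2 are familiar from the selection of a density in total variation distance, and our upper bounds owe much to that literature. Yatracos (1985) and Devroye and Lugosi (2001) obtained the factor 3. Bousquet, Kane and Moran (2019) obtained the factor 2 by seeking a point that is no farther from any candidate than the truth is; see also Bousquet et al. (2021). Kale, Shaeiri and Talwar (2026) found such a point with the optimal sample size by running multiplicative weights with at most one observation per round. Our construction adapts that scheme to covariance matrices and adds a safeguard for the Frobenius risk. The safeguard uses a lopsided prior, an idea from online learning (Even-Dar et al., 2008; Sani, Neu and Lazaric, 2014).

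The lower bounds of Bousquet, Kane and Moran (2019) and Aamand et al. (2026) concern lists of candidates designed by an adversary. They do not apply to (1) and (2), where the candidates form one prescribed family computed from the data. Our proofs hide a rank-one perturbation that cancels against a visible part of the bias. For (1) we combine this with Fejér's polynomials from the theory of divergent Fourier series.

Section II defines the criterion and gives an oracle inequality for arbitrary candidates. Section III applies it to tapering and states the matching lower bounds. Section IV contains the proofs.

## II. An Information Criterion for the Operator Norm

### A. The limits of risk estimation

Let $\tilde\Sigma=(\tilde\sigma_{ij})=n^{-1}\sum_lX_lX_l^T$. An unknown mean can be removed by an orthogonal transformation at the cost of one observation, so we take the mean to be zero. We write $\circ$ for the entrywise product, $\|\cdot\|_*$ for the nuclear norm, and $\langle A,B\rangle=\operatorname{tr}(AB)$ for symmetric $A$ and $B$.

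Following Li and Zou (2016), a generalized tapering estimator is $\hat\Sigma^{(\tau)}=\omega^{(\tau)}\circ\tilde\Sigma$, $1\le\tau\le p$. The symmetric weights $\omega^{(\tau)}_{ij}\in[0,1]$ equal 1 for $|i-j|\le\lfloor\tau/2\rfloor$ and vanish for $|i-j|\ge\tau$. In particular, $\hat\Sigma^{(1)}$ and $\hat\Sigma^{(2)}$ are always the diagonal and tridiagonal parts of $\tilde\Sigma$. Put

$$R(\tau)=\mathbb E\|\hat\Sigma^{(\tau)}-\Sigma\|,\qquad R_F(\tau)=\mathbb E\|\hat\Sigma^{(\tau)}-\Sigma\|_F^2,$$

and let $R^*$ and $R_F^*$ be their minima over $\tau$. We use the following conditions.

- **(C.1)** $X_1,\dots,X_n$ are independent $N_p(0,\Sigma)$ vectors.
- **(C.2)** $\Sigma\in\mathcal U$.
- **(C.3)** $n\to\infty$, $n\le p$ and $\log p=o(n^{1/(2\alpha+1)})$.
- **(C.4)** The weights are the banding weights $\omega^{(\tau)}_{ij}=I(|i-j|<\tau)$.

SURE estimates the risk and then minimizes the estimate. Under the operator norm the first step is already impossible, even up to a constant factor.

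**Proposition 1.** Suppose (C.1) and (C.3) hold. For every $K>1$ and every statistic $\hat R$,

$$\limsup_{n\to\infty}\ \inf_{\Sigma\in\mathcal F_\alpha}\mathbb P\{K^{-1}\le \hat R/R(2)\le K\}\le 1/2 .$$

Nor can a criterion for the Frobenius norm be used instead.

**Proposition 2.** Suppose (C.1) holds, $p/n\to\infty$ and $\log p=o(n)$. Let $\Sigma=I+\rho(e_1e_2^T+e_2e_1^T)$ with $0<\rho<1$ fixed. If a data-driven bandwidth $\check\tau$ satisfies $\mathbb E\|\hat\Sigma^{(\check\tau)}-\Sigma\|_F^2\le(1+o(1))R_F^*$, then $\mathbb P\{\|\hat\Sigma^{(\check\tau)}-\Sigma\|\ge\rho\}\to1$. On the other hand, $R^*\to0$.

### B. The criterion and its oracle inequalities

We do not estimate the losses. We construct a matrix $\bar\Sigma$ whose distance to each candidate is at most the loss of that candidate, up to a small error.

Let $A_1,\dots,A_N$ be fixed symmetric matrices with positive prior probabilities $\pi_1,\dots,\pi_N$. Let $Y_1,\dots,Y_m$ be independent copies of a vector $Y$ with $\mathbb EYY^T=\Sigma$. We assume that $\|\Sigma\|\le\Lambda$ and

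$$\mathbb E\exp\big\{\lambda\big((v^TY)^2-v^T\Sigma v\big)\big\}\le e^{\lambda^2\Lambda^2}\quad\text{whenever }\|v\|_2=1,\ |\lambda|\le1/\Lambda . \tag{3}$$

This holds for every sub-Gaussian vector with a suitable $\Lambda$, and for $Y\sim N_p(0,\Sigma)$ when $\Lambda\ge4\|\Sigma\|$.

Let $\mathcal K=\{S:0\preceq S\preceq\Lambda I\}$, and let $B\in\mathcal K$ be a pilot matrix whose Frobenius accuracy we wish to retain. Choose $0<\varepsilon\le1$ and $0<\eta\le1/(2\Lambda)$, and set $\gamma=1/(4p\Lambda^2)$. Start from the weights $W_{10}=1$ and $W_{1k}=\varepsilon\pi_k$. For $t=1,\dots,m$, carry out two steps.

*Step 1.* Compute

$$S_t=\arg\min_{S\in\mathcal K}\Big\{\eta\sum_{k=1}^NW_{tk}\|A_k-S\|+\frac\gamma2W_{t0}\|B-S\|_F^2\Big\}.$$

By the first-order condition for this convex problem, there are symmetric matrices $T_{tk}$ such that

$$\|T_{tk}\|_*\le1,\qquad\langle T_{tk},A_k-S_t\rangle=\|A_k-S_t\|, \tag{4}$$

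$$\Big\langle\eta\sum_{k=1}^NW_{tk}T_{tk}+\gamma W_{t0}(B-S_t),\ S-S_t\Big\rangle\le0\quad\text{for all }S\in\mathcal K. \tag{5}$$

If there are several such tuples, take the one of smallest Euclidean norm.

*Step 2.* Use the next observation to update the weights:

$$W_{t+1,k}=W_{tk}\exp\{\eta\langle T_{tk},Y_tY_t^T-S_t\rangle-2\eta^2\Lambda^2\},\qquad 1\le k\le N,$$

$$W_{t+1,0}=W_{t0}\exp\{\gamma\langle B-S_t,Y_tY_t^T-S_t\rangle-\tfrac\gamma2\|B-S_t\|_F^2\}.$$

Thus a candidate gains weight when the data favor it over $S_t$ in the direction where the two differ most. Finally, define the aggregate and the *operator norm information criterion* by

$$\bar\Sigma=\frac1m\sum_{t=1}^mS_t,\qquad \mathrm{OIC}(A)=\|A-\bar\Sigma\| .$$

**Theorem 1.** Suppose $\|\Sigma\|\le\Lambda$ and (3) holds. Let $\hat k$ minimize $\mathrm{OIC}(A_k)$, and put

$$\Delta_k=\frac{\log\{2/(\varepsilon\pi_k)\}}{\eta m}+2\eta\Lambda^2 .$$

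Then for every $k$,

$$\mathbb E\,\mathrm{OIC}(A_k)\le\|A_k-\Sigma\|+\Delta_k, \tag{6}$$

$$\mathbb E\|\bar\Sigma-\Sigma\|\le2\|A_k-\Sigma\|+\Delta_k,\qquad \mathbb E\|A_{\hat k}-\Sigma\|\le3\|A_k-\Sigma\|+2\Delta_k. \tag{7}$$

Moreover,

$$\mathbb E\|\bar\Sigma-\Sigma\|_F^2\le\|B-\Sigma\|_F^2+8\varepsilon p\Lambda^2/m. \tag{8}$$

With a uniform prior, $\varepsilon=1$ and $m\ge2\log(2N)$, the best choice of $\eta$ gives $\Delta_k=2\Lambda\sqrt{2\log(2N)/m}$. The dimension does not enter, although the sample covariance matrix of the $Y_t$ may be useless in operator norm. The candidates can be any estimators computed from an independent sample, so banding, thresholding and factor models can be compared in one list.

## III. Properties of the OIC Tuned Estimators

For tapering we use the following specification, in which $p$ is assumed large:

$$m=\lfloor n/\sqrt{\log p}\rfloor,\quad\Lambda=\log\log p,\quad\eta=\frac1{2\Lambda\sqrt m},\quad\varepsilon=\frac1{\log p},\quad\pi_\tau\propto\tau^{-2}.$$

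The candidate $A_\tau$ is the tapering estimator computed from the first $n'=n-2m$ observations. Let $\tilde\Sigma'$ be the sample covariance matrix of the next $m$ observations. The pilot $B$ is the Frobenius projection onto $\mathcal K$ of the candidate that minimizes $\|A_\tau-\tilde\Sigma'\|_F$. The last $m$ observations serve as $Y_1,\dots,Y_m$. The selected bandwidth is

$$\hat\tau=\arg\min_{1\le\tau\le p}\mathrm{OIC}(\hat\Sigma^{(\tau)}),$$

where $\hat\Sigma^{(\tau)}$ is computed from all $n$ observations.

### A. OIC tuning versus oracle tuning

**Theorem 2.** Suppose (C.1) and (C.2) hold, and let $\kappa_p=(\log\log p)^2/(\log p)^{1/4}$. There are constants $C$ and $p_0$, depending only on $M_0$, such that for all $p\ge p_0$, all $n\ge\log p$ and all generalized tapering weights,

$$\mathbb E\|\bar\Sigma-\Sigma\|_F^2\le(1+C\kappa_p)\,R_F^*, \tag{9}$$

$$\mathbb E\|\bar\Sigma-\Sigma\|\le(2+C\kappa_p)\,R^*, \tag{10}$$

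$$\mathbb E\|\hat\Sigma^{(\hat\tau)}-\Sigma\|\le(3+C\kappa_p+CR^*)\,R^*. \tag{11}$$

No decay of the covariances is assumed. The constant in (11) tends to 3 whenever $p\to\infty$ and the oracle is consistent. The oracles in (9) and (10) may use very different bandwidths, and $\bar\Sigma$ competes with both at once. By Proposition 2, no bandwidth selector can do this.

### B. Minimax optimality of OIC

On $\mathcal F_\alpha$ the bias of $\hat\Sigma^{(\tau)}$ has norm at most $M\lfloor\tau/2\rfloor^{-\alpha}$ for $\tau\ge2$, by the row sum bound. If $n\le p$ and $\log p=o(n)$, Lemma 1 below with $\tau\asymp n^{1/(2\alpha+1)}$ therefore gives

$$\sup_{\Sigma\in\mathcal F_\alpha}R^*=O\Big(n^{-\alpha/(2\alpha+1)}+\sqrt{\log p/n}\Big). \tag{12}$$

This is the minimax rate of Cai, Zhang and Zhou (2010), who state it for the squared norm. By Theorem 2, both $\bar\Sigma$ and $\hat\Sigma^{(\hat\tau)}$ attain it for every $\alpha>0$. Condition (C.3) describes the range in which the first term of (12) dominates.

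### C. The exact price of tuning

In the next two theorems the procedures may be randomized, and they may depend on $\alpha$, $M$ and $M_0$.

**Theorem 3.** Suppose (C.1) and (C.3) hold. For all generalized tapering weights and every estimator $\check\Sigma$,

$$\liminf_{n\to\infty}\ \sup_{\Sigma\in\mathcal F_\alpha}\frac{\mathbb E\|\check\Sigma-\Sigma\|}{R^*(\Sigma)}\ge2 .$$

**Theorem 4.** Suppose (C.1), (C.3) and (C.4) hold. For every data-driven bandwidth $\check\tau$,

$$\liminf_{n\to\infty}\ \sup_{\Sigma\in\mathcal F_\alpha}\frac{\mathbb E\|\hat\Sigma^{(\check\tau)}-\Sigma\|}{R^*(\Sigma)}\ge3 .$$

Theorems 2–4 and (12) prove (1) and (2). In particular, every rule for selecting the bandwidth of the banding estimator has a worst-case ratio at least 50 percent larger, in the limit, than that of $\bar\Sigma$.

Two matters are not settled here. For the linear taper of Cai, Zhang and Zhou (2010), our results place the best constant for bandwidth selection in $[2,3]$ but do not determine it. Also, $\kappa_p$ tends to zero slowly and each round of the construction is a semidefinite program. We make no claim about numerical performance at moderate sample sizes.

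## IV. Proofs of Main Theorems

Below, $c$ and $C$ denote positive constants that depend at most on $M_0$. We write

$$\delta_\tau=\sqrt{(\tau+\log p)/n},\qquad Z_\tau=\omega^{(\tau)}\circ(\tilde\Sigma-\Sigma).$$

We let $Q_\tau A$ be the matrix obtained from $A$ by setting to zero the entries with $|i-j|<\tau$. The lemmas are proved in the appendix.

### A. Technical Lemmas

The first lemma is a version of the variance bound of Xiao and Bunea (2014).

**Lemma 1.** Suppose (C.1) holds and $\|\Sigma\|\le M_0$. For $a\in\mathbb R^n$ let $Z=\sum_la_l(X_lX_l^T-\Sigma)$.

(a) For symmetric $T$ with $\|T\|_F\le1$ and $y>0$,
$$\mathbb P\{|\langle T,Z\rangle|>C(\|a\|_2\sqrt y+\|a\|_\infty y)\}\le2e^{-y}.$$

(b) We have $\mathbb E\|\omega^{(\tau)}\circ Z\|\le C\{\|a\|_2\sqrt{\tau+\log p}+\|a\|_\infty(\tau+\log p)\}$. In particular, $\mathbb E\|Z_\tau\|\le C(\delta_\tau+\delta_\tau^2)$.

**Lemma 2.** Suppose (C.1) and (C.2) hold and $p\ge p_0$. Then $R(\tau)\ge c\,\delta_\tau$ and $R_F(\tau)\ge cp/n$ for every $\tau$.

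**Lemma 3.** If $A_\tau$ is the tapering estimator computed from the first $n'\le n$ observations, then

$$\mathbb E\|A_\tau-\Sigma\|\le(2n/n'-1)R(\tau),\qquad\mathbb E\|A_\tau-\Sigma\|_F^2\le(n/n')R_F(\tau).$$

The next lemma is a second moment calculation of a standard type; see Cai and Ma (2013).

**Lemma 4.** Let $\Sigma_0\succeq I/2$. Let $u_1,\dots,u_L$ be orthonormal vectors with $u_l^T\Sigma_0^{-1}u_{l'}=c_0I(l=l')$ for some $c_0$. For $\theta\in\{-1,1\}^L$ put

$$v_\theta=L^{-1/2}\sum_l\theta_lu_l,\qquad\Sigma_\theta=\Sigma_0-2r\,v_\theta v_\theta^T .$$

Let $P_0$ and $P_\theta$ be the laws of the sample under $\Sigma_0$ and $\Sigma_\theta$, and let $\bar P=2^{-L}\sum_\theta P_\theta$. If $r\to0$ and $nr^2/L\to0$, then the total variation distance between $\bar P$ and $P_0$ tends to zero.

Let $H_d=\sum_{t=1}^d1/t$, with $H_0=0$. For integers $1\le d<k$ and $s>k+d$, let $F_{k,d}$ be the $s\times s$ Toeplitz matrix with entries $f(|i-j|)$, where

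$$f(k\pm t)=\pm\frac1{2tH_d}\quad(1\le t\le d),\qquad f=0\ \text{ otherwise}.$$

Its symbol is a multiple of a Fejér polynomial (Zygmund, 1959, Chapter VIII). The matrix has small norm, but cutting it at distance $k$ leaves a piece of norm close to 1.

**Lemma 5.** Let $u=s^{-1/2}(1,\dots,1)^T$. The absolute row sums of $F_{k,d}$ are at most 2, and the following hold.

(a) If $|a-k|>d$, then $\|Q_aF_{k,d}\|\le C/H_d$.

(b) $\|Q_kF_{k,d}\|\le1$.

(c) If $|a-k|\le d$, then $u^T(Q_aF_{k,d})u\ge1-H_{|a-k|}/H_d-4k/s$.

### B. Proofs of Main Results

All arguments under (C.3) use the same parameters. Let $w=\lceil\log p\rceil$. By (C.3) we can choose integers $\ell\to\infty$, with $\ell\le w$, so slowly that

$$r=\ell\sqrt{w/n}\quad\text{satisfies}\quad r(\ell^7w)^\alpha\to0 .$$

Put $L=\ell^3w$, so that $nr^2/L=1/\ell\to0$. We repeatedly use the following consequence of these choices.

$(\ast)$ If a symmetric matrix $E$ has absolute row sums $O(r)$ and vanishes for $|i-j|>\ell^7w$, then $I+E\in\mathcal F_\alpha$ for large $n$.

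**Proof of Proposition 1.** Define

$$D=\sum_{l=1}^L(e_{2l-1}e_{2l}^T+e_{2l}e_{2l-1}^T),\qquad u_l=\frac{e_{2l-1}+e_{2l}}{\sqrt2},\qquad\Sigma_0=I+rD, \tag{13}$$

and let $\Sigma_\theta$ be as in Lemma 4. The lemma applies because $Du_l=u_l$. All these matrices belong to $\mathcal F_\alpha$ by $(\ast)$.

Under $\Sigma_0$ the estimator $\hat\Sigma^{(2)}$ is unbiased, so Lemma 1 gives

$$R(2)\le Cr/\ell. \tag{14}$$

Under $\Sigma_\theta$ its bias has norm $2r\|Q_2(v_\theta v_\theta^T)\|\ge2r(1-3/(2L))$. Hence $R(2)\ge r$ by Jensen's inequality.

For large $n$, the event in the proposition therefore implies $\hat R<r/K$ under $\Sigma_0$, and it implies $\hat R\ge r/K$ under every $\Sigma_\theta$. By Lemma 4, $P_0(\hat R<r/K)+\bar P(\hat R\ge r/K)\to1$. The claim follows. ∎

**Proof of Proposition 2.** Let

$$D_0=\sum_{i=1}^p(\tilde\sigma_{ii}-1)^2,\qquad D_1=\sum_{j=2}^{\lfloor p/2\rfloor}\tilde\sigma_{2j-1,2j}^2 .$$

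Then $\mathbb ED_0=2p/n$, and $R_F^*\le R_F(1)=2p/n+2\rho^2=(2+o(1))p/n$. The terms of $D_1$ are independent, with mean $1/n$ and variance $O(n^{-2})$. So $D_1\ge p/(3n)$ with probability tending to one.

The squared Frobenius loss of $\hat\Sigma^{(\check\tau)}$ is at least $D_0+D_1I(\check\tau\ge2)$. Its expectation is thus at least

$$\frac{2p}n+\frac p{3n}\{\mathbb P(\check\tau\ge2)-o(1)\}.$$

The hypothesis forces $\mathbb P(\check\tau=1)\to1$, and $\|\hat\Sigma^{(1)}-\Sigma\|\ge\rho$. Finally, $R^*\le R(2)\to0$ by Lemma 1. ∎

**Proof of Theorem 1.** A symmetric matrix $T$ is a convex combination of matrices $\pm\|T\|_*vv^T$ with $\|v\|_2=1$. By (3) and convexity,

$$\mathbb E\exp\langle T,YY^T-\Sigma\rangle\le\exp(\Lambda^2\|T\|_*^2)\quad\text{if }\Lambda\|T\|_*\le1 .$$

Let $S\in\mathcal K$, $\Lambda\|T\|_*\le1/2$ and $x=\langle T,\Sigma-S\rangle$. Since $\Sigma\in\mathcal K$, we have $\|\Sigma-S\|\le\Lambda$, and so $|x|\le\Lambda\|T\|_*\le1/2$. Therefore

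$$\mathbb E\exp\{\langle T,YY^T-S\rangle-2\Lambda^2\|T\|_*^2\}\le e^{x-x^2}\le1+x. \tag{15}$$

We apply (15) conditionally on $Y_1,\dots,Y_{t-1}$, with $S=S_t$. For the weight $W_{tk}$ we take $T=\eta T_{tk}$. For the weight $W_{t0}$ we take $T=\gamma(B-S_t)$, which satisfies $\Lambda\|T\|_*\le\gamma p\Lambda^2=1/4$ and

$$2\Lambda^2\|T\|_*^2\le2\Lambda^2\gamma^2p\|B-S_t\|_F^2=\tfrac\gamma2\|B-S_t\|_F^2 .$$

With $\Phi_t=\sum_{k=0}^NW_{tk}$, we obtain

$$\mathbb E(\Phi_{t+1}\mid Y_1,\dots,Y_{t-1})\le\Phi_t+\Big\langle\eta\sum_{k=1}^NW_{tk}T_{tk}+\gamma W_{t0}(B-S_t),\ \Sigma-S_t\Big\rangle\le\Phi_t ,$$

where the last step is (5) with $S=\Sigma$. Hence $\mathbb E\Phi_{m+1}\le1+\varepsilon$. By Jensen's inequality,

$$\mathbb E\log W_{m+1,k}\le\log(1+\varepsilon),\qquad0\le k\le N. \tag{16}$$

For $k\ge1$, expanding the left side of (16) gives

$$\frac1m\sum_{t=1}^m\mathbb E\langle T_{tk},\Sigma-S_t\rangle\le\Delta_k .$$

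By (4),

$$\langle T_{tk},\Sigma-S_t\rangle=\|A_k-S_t\|-\langle T_{tk},A_k-\Sigma\rangle\ge\|A_k-S_t\|-\|A_k-\Sigma\| .$$

Convexity of the norm now yields (6). The bounds in (7) follow from (6) and

$$\|\bar\Sigma-\Sigma\|\le\mathrm{OIC}(A_k)+\|A_k-\Sigma\|,\qquad\|A_{\hat k}-\Sigma\|\le\mathrm{OIC}(A_k)+\|\bar\Sigma-\Sigma\| .$$

For $k=0$ we use the identity

$$\langle B-S_t,\Sigma-S_t\rangle-\tfrac12\|B-S_t\|_F^2=\tfrac12\big(\|S_t-\Sigma\|_F^2-\|B-\Sigma\|_F^2\big).$$

Then (16) gives $m^{-1}\sum_t\mathbb E\|S_t-\Sigma\|_F^2\le\|B-\Sigma\|_F^2+2\varepsilon/(\gamma m)$, which implies (8). ∎

**Proof of Theorem 2.** For $p\ge p_0$ we have $\Lambda\ge4M_0$, $n'\ge n/2$ and $m\ge n/(2\sqrt{\log p})$. Theorem 1 applies conditionally on the first $n-m$ observations.

*Proof of (10).* Let $\tau_0$ minimize $R$. The function $x^{-1/2}\log x$ is decreasing for large $x$, so

$$\Delta_{\tau_0}\le\frac{C\Lambda\log(\tau_0+\log p)}{\sqrt m}\le C\kappa_p\delta_{\tau_0}\le C\kappa_pR^* ,$$

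where the last step is Lemma 2. Lemma 3 gives $\mathbb E\|A_{\tau_0}-\Sigma\|\le(1+C\kappa_p)R^*$. By (6),

$$\mathbb E\,\mathrm{OIC}(A_{\tau_0})\le(1+C\kappa_p)R^*, \tag{17}$$

and (10) follows from the triangle inequality.

*Proof of (11).* By the definition of $\hat\tau$,

$$\|\hat\Sigma^{(\hat\tau)}-\Sigma\|\le\|\hat\Sigma^{(\tau_0)}-A_{\tau_0}\|+\mathrm{OIC}(A_{\tau_0})+\|\bar\Sigma-\Sigma\| .$$

The matrix $\hat\Sigma^{(\tau_0)}-A_{\tau_0}$ equals $\omega^{(\tau_0)}\circ Z$ in the notation of Lemma 1, with $a_l=1/n-I(l\le n')/n'$. These coefficients sum to zero and satisfy $\|a\|_2^2\le4m/n^2$ and $\|a\|_\infty\le1/n$. Lemmas 1 and 2 give

$$\mathbb E\|\hat\Sigma^{(\tau_0)}-A_{\tau_0}\|\le C\big(\sqrt{m/n}\,\delta_{\tau_0}+\delta_{\tau_0}^2\big)\le C(\kappa_p+R^*)R^* .$$

Together with (17) and (10), this proves (11).

*Proof of (9).* Let $\tau_1$ minimize $R_F$, and let $A$ be the candidate closest to $\tilde\Sigma'$ in Frobenius norm. Put

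$$V=\max_{\tau:\,A_\tau\ne A_{\tau_1}}\frac{|\langle A_\tau-A_{\tau_1},\tilde\Sigma'-\Sigma\rangle|}{\|A_\tau-A_{\tau_1}\|_F}.$$

The choice of $A$ implies

$$\|A-\Sigma\|_F^2-\|A_{\tau_1}-\Sigma\|_F^2\le2V\big(\|A-\Sigma\|_F+\|A_{\tau_1}-\Sigma\|_F\big).$$

Projection onto $\mathcal K$ does not increase the Frobenius distance to $\Sigma$. Hence $\|B-\Sigma\|_F\le\|A_{\tau_1}-\Sigma\|_F+2V$.

Apply Lemma 1(a) conditionally on the first $n'$ observations and take a union bound. With Lemma 2 this gives

$$\mathbb EV^2\le C\{\log p/m+(\log p/m)^2\}\le C\kappa_p^2R_F^* .$$

By Lemma 3 and Minkowski's inequality, $\mathbb E\|B-\Sigma\|_F^2\le(1+C\kappa_p)R_F^*$. The last term of (8) is at most $C\Lambda^2(\log p)^{-1/2}p/n\le C\kappa_pR_F^*$. ∎

**Proof of Theorem 3.** Use the matrices in (13). Since $\|D\|=1$ and $Dv_\theta=v_\theta$, we have $\|D-2v_\theta v_\theta^T\|=1$. The diagonal entries of $2r\,v_\theta v_\theta^T$ are at most $r/L$. Under $\Sigma_\theta$, Lemma 1 therefore gives

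$$R^*\le R(1)\le r+r/L+Cr/\ell=(1+o(1))r. \tag{18}$$

It suffices to consider a subsequence along which the supremum in the theorem is at most 2. Along it, (14) and Markov's inequality show that

$$P_0\{\|\check\Sigma-\Sigma_0\|\le r/\sqrt\ell\}\to1 .$$

By Lemma 4 the same holds under $\bar P$, and hence under $P_\theta$ for some $\theta=\theta_n$. Since $\|\Sigma_\theta-\Sigma_0\|=2r$, the risk of $\check\Sigma$ at this $\Sigma_\theta$ is at least $(2-o(1))r$. Comparison with (18) completes the proof. ∎

**Proof of Theorem 4.** Fix an integer $J\ge2$. We construct $J$ mixtures that cannot be distinguished from one another. Under the $i$th mixture one bandwidth has risk about $r$, while every bandwidth not close to it has loss at least about $3r$. The $o(1)$ terms below are uniform in $i$, $\theta$ and $\tau$.

*Step 1: the construction.* Let $s=\ell^4$, $d=\lceil\log\ell\rceil$ and $k_j=3j\ell$ for $1\le j\le J$. Note that $H_d\to\infty$ and $H_d/H_\ell\to0$. Define the $s\times s$ matrices

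$$G_i=F_{k_i,\ell}-\sum_{j\ne i}F_{k_j,\ell},\qquad1\le i\le J .$$

Let $\Gamma$ be block diagonal, with the following $s\times s$ blocks:

1. for each $i$, a run of $\ell^3$ consecutive copies of $G_i$;
2. for each integer $k\in(\ell,\ell^3]$ with $\min_j|k-k_j|>d$, one copy of $3F_{k,d}$;
3. one block whose only nonzero entries equal 3 and lie at positions $(1,\ell+1)$ and $(\ell+1,1)$.

Set

$$\Sigma_0=I+r\operatorname{diag}(\Gamma\otimes I_w,\ 0).$$

Since $(J+3)w^8\le p$ for large $n$, the final zero block has order at least $\ell^3w$. We suppress this block in the notation. The Kronecker product multiplies all distances from the diagonal by $w$, so

$$Q_\tau(\Gamma\otimes I_w)=(Q_a\Gamma)\otimes I_w,\qquad a=\lceil\tau/w\rceil. \tag{19}$$

Fix $i$. Consider the $L=\ell^3w$ vectors $u\otimes e_b$, where $1\le b\le w$ and $u$ is the constant unit vector on one of the copies of $G_i$. They satisfy the hypothesis of Lemma 4. Let $v=v_{i,\theta}$ be their signed combination as in that lemma, and put

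$$\Sigma_{i,\theta}=\Sigma_0-2r\,vv^T .$$

Write $\bar P_i$ for the corresponding mixture. By Lemma 4, $\bar P_i$ and $P_0$ are $o(1)$ apart in total variation.

The vector $v$ is supported on $\ell^7w$ consecutive coordinates, where its entries are $\pm(\ell^7w)^{-1/2}$. Hence $\Sigma_{i,\theta}\in\mathcal F_\alpha$ by $(\ast)$, and

$$\|Q_\tau(vv^T)-vv^T\|\le2\ell^{-4}\quad\text{for }\tau\le\ell^3w. \tag{20}$$

Under (C.4) the estimation error is $\hat\Sigma^{(\tau)}-\Sigma=Z_\tau-Q_\tau\Sigma$.

*Step 2: the oracle risk at $\Sigma_{i,\theta}$.* Take $\tau=k_iw$. By Lemma 5(a), $Q_{k_i}$ maps every block of type 2 to a matrix of norm $O(1/H_d)$. It maps the block of type 3 to zero. It maps $G_j$ to $\pm Q_{k_i}F_{k_i,\ell}+O(J/H_\ell)$, with the plus sign when $j=i$.

Lemma 5(b) and (c) then show that $(Q_{k_i}\Gamma)\otimes I_w$ is within $o(1)$ in norm of a symmetric matrix $U$ with $\|U\|\le1$ and $v^TUv=1-o(1)$. In particular, $\|Uv-v\|_2^2\le2-2v^TUv=o(1)$. Now

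$$U-2vv^T=U(I-2vv^T)+2(Uv-v)v^T ,$$

and $I-2vv^T$ is orthogonal. So $\|U-2vv^T\|\le1+o(1)$.

By (19) and (20), the bias has norm at most $(1+o(1))r$. By Lemma 1, $\mathbb E\|Z_\tau\|=O(r/\sqrt\ell)$. Thus

$$R^*(\Sigma_{i,\theta})\le(1+o(1))r. \tag{21}$$

*Step 3: the other bandwidths.* Let $\mathcal T_i=\{\tau:|\lceil\tau/w\rceil-k_i|\le d\}$. We claim that under $\Sigma=\Sigma_{i,\theta}$, with probability $1-o(1)$,

$$\min_{\tau\notin\mathcal T_i}\|\hat\Sigma^{(\tau)}-\Sigma\|\ge(3-o(1))r. \tag{22}$$

First let $\tau\le\ell^3w$ and $\tau\notin\mathcal T_i$, and put $a=\lceil\tau/w\rceil$. We exhibit a nonrandom unit vector $x_\tau$ with $|x_\tau^T(Q_\tau\Sigma)x_\tau|\ge(3-o(1))r$. There are three cases.

- Suppose $a\le\ell$. Take $x_\tau=2^{-1/2}(e_1+e_{\ell+1})\otimes e_1$ in the block of type 3. The quadratic form equals $3r$.
- Suppose $a>\ell$ and $\min_j|a-k_j|>d$. Take $x_\tau=u\otimes e_1$ in the block $3F_{a,d}$. By Lemma 5(c), the form is at least $3r(1-4/\ell)$.
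- Suppose $|a-k_j|\le d$ for some $j\ne i$. Take $x_\tau=v$. Lemma 5(a) and (c) give $u^T(Q_aG_i)u\le-1+H_d/H_\ell+o(1)$. By (19) and (20), the form equals $r\{u^T(Q_aG_i)u-2+o(1)\}$, which is at most $-(3-o(1))r$.

Apply Lemma 1(a) with $T=\omega^{(\tau)}\circ x_\tau x_\tau^T$ and $y=\ell w$, and take a union bound over at most $\ell^3w$ bandwidths. With probability $1-o(1)$ we get $\max_\tau|x_\tau^TZ_\tau x_\tau|=O(r/\sqrt\ell)$. This proves (22) for $\tau\le\ell^3w$.

Now let $\tau>\ell^3w$. Choose $\ell^3w$ consecutive coordinates in the final block, where $\Sigma$ is the identity. Every such $\hat\Sigma^{(\tau)}$ agrees with $\tilde\Sigma$ on these coordinates. Its loss is therefore at least the Euclidean norm of the off-diagonal part of the first column of this submatrix of $\tilde\Sigma$.

The square of that norm is distributed as $n^{-2}\chi^2_n\chi^2_{\ell^3w-1}$, with independent factors. It equals $(1+o_P(1))\ell r^2$. This completes the proof of (22).

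*Step 4: conclusion.* The sets $\mathcal T_1,\dots,\mathcal T_J$ are disjoint, so $P_0(\check\tau\in\mathcal T_i)\le1/J$ for some $i$. Then $\bar P_i(\check\tau\in\mathcal T_i)\le1/J+o(1)$, and the same bound holds under $\Sigma_{i,\theta}$ for some $\theta$. For this matrix, (22) gives

$$\mathbb E\|\hat\Sigma^{(\check\tau)}-\Sigma_{i,\theta}\|\ge\{3(1-1/J)-o(1)\}\,r .$$

By (21), the limit inferior in the theorem is at least $3(1-1/J)$. Let $J\to\infty$. ∎

### C. Appendix

**Proof of Lemma 1.** Let $\lambda_j$ be the eigenvalues of $\Sigma^{1/2}T\Sigma^{1/2}$, so that $\sum_j\lambda_j^2\le M_0^2$. Then $\langle T,Z\rangle$ is distributed as $\sum_{l,j}a_l\lambda_j(g_{lj}^2-1)$, with independent standard normal $g_{lj}$. Part (a) is Bernstein's inequality for this sum.

For (b), split the coordinates into consecutive intervals of length at most $\tau$, all but the last of length exactly $\tau$. The matrix $\omega^{(\tau)}\circ Z$ is block tridiagonal, so its norm is at most three times the largest norm of a block. The norm of a block is at most twice the maximum of $x^T(\omega^{(\tau)}\circ Z)x'$ over two $1/4$-nets of unit spheres, each of size at most $9^\tau$.

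This bilinear form equals $\langle T,Z\rangle$, where $T$ is the symmetric part of $\omega^{(\tau)}\circ x'x^T$ and $\|T\|_F\le1$. Apply (a) to these at most $3p\cdot81^\tau$ forms and integrate the tail bound. ∎

**Proof of Lemma 2.** The diagonal entries alone give $R_F(\tau)\ge2p/(M_0^2n)$.

Let $q=\lceil\tau/2\rceil$. The first $q$ weights in the first column equal 1, so

$$R(\tau)\ge q^{-1/2}\sum_{j\le q}\mathbb E|\tilde\sigma_{1j}-\sigma_{1j}| .$$

Each difference is a Gaussian polynomial of degree two with variance at least $1/(M_0^2n)$. The $L^1$ and $L^2$ norms of such polynomials agree up to an absolute constant. Hence $R(\tau)\ge c\sqrt{\tau/n}$.

For the logarithmic term we use the restricted invertibility theorem of Bourgain and Tzafriri (1987). It provides an absolute constant $c_1>0$ with the following property: every $p\times p$ correlation matrix $\Omega$ has a principal submatrix of order at least $\lfloor c_1p/\|\Omega\|\rfloor$ whose smallest eigenvalue is at least $c_1$. Under (C.2) there is thus a set $\mathcal I$ of at least $cp$ coordinates on which $\Sigma\succeq cI$.

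On $\mathcal I$ we can write $X_l=\sqrt c\,g_l+X_l'$, with $g_l$ standard normal and independent of the centered vector $X_l'$. Let $g'_l$ be independent copies of the $g_l$. Conditioning on the $g_l$ and then symmetrizing, we obtain

$$R(\tau)\ge\frac cn\,\mathbb E\max_{i\in\mathcal I}\Big|\sum_l(g_{li}^2-1)\Big|\ge\frac c{2n}\,\mathbb E\max_{i\in\mathcal I}\Big|\sum_l(g_{li}^2-g_{li}'^2)\Big| .$$

The last sums are independent over $i$. Each is distributed as $2\chi_i\zeta_i$, where $\chi_i^2\sim\chi_n^2$ and $\zeta_i\sim N(0,1)$ are independent. By Jensen's inequality the right side is at least

$$\frac cn\,\mathbb E\chi_1\cdot\mathbb E\max_{i\in\mathcal I}|\zeta_i| ,$$

which is of order $\sqrt{\log p/n}$. ∎

**Proof of Lemma 3.** Let $E=\hat\Sigma^{(\tau)}-\Sigma$. By direct calculation,

$$A_\tau-\Sigma=\frac n{n'}\,\mathbb E(E\mid X_1,\dots,X_{n'})-\Big(\frac n{n'}-1\Big)\mathbb EE .$$

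Jensen's inequality gives the first bound. For the second, the two estimators have the same bias, and their variances are in the ratio $n/n'$. ∎

**Proof of Lemma 4.** Put $E_\theta=\Sigma_0^{-1/2}(\Sigma_\theta-\Sigma_0)\Sigma_0^{-1/2}$. Since $c_0\le2$, we have $\|E_\theta\|\le4r$. For small $r$, a Gaussian integration gives

$$\int\frac{dP_\theta}{dP_0}\frac{dP_{\theta'}}{dP_0}\,dP_0=\det(I-E_\theta E_{\theta'})^{-n/2}=\Big(1-\frac{4r^2c_0^2(\theta^T\theta')^2}{L^2}\Big)^{-n/2}\le\exp\Big(\frac{16nr^2(\theta^T\theta')^2}{L^2}\Big).$$

For independent uniform $\theta,\theta'$ and $0\le\lambda<1/2$, we have $\mathbb E\exp\{\lambda(\theta^T\theta')^2/L\}\le(1-2\lambda)^{-1/2}$. Hence the chi-square divergence of $\bar P$ from $P_0$ is at most $(1-32nr^2/L)^{-1/2}-1$, which tends to zero. ∎

**Proof of Lemma 5.** We have $2\sum_j|f(j)|=2$ and $2\sum_{j\ge k}|f(j)|=1$. This gives the bound on the row sums and part (b).

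The symbol of $F_{k,d}$ is

$$\frac1{H_d}\sum_{t=1}^d\frac{\cos((k+t)x)-\cos((k-t)x)}t=-\frac{2\sin(kx)}{H_d}\sum_{t=1}^d\frac{\sin(tx)}t .$$

The last sum is bounded uniformly in $d$ and $x$, so $\|F_{k,d}\|\le C/H_d$. If $|a-k|>d$, then $Q_aF_{k,d}$ is either $F_{k,d}$ or zero. This proves (a).

Finally, $u^T(Q_aF_{k,d})u=2\sum_{j\ge a}f(j)(1-j/s)$. Since $f$ vanishes beyond $2k$, this differs from $2\sum_{j\ge a}f(j)$ by at most $4k/s$. The latter sum equals $1-H_{k-a}/H_d$ when $a\le k$, and $1-H_{a-k-1}/H_d$ when $a>k$. This proves (c). ∎
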